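\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Winding numbers and the triangular form\\ of the Seifert matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manch\'on proved that the blocks of the Seifert graph of any connected link
diagram can be ordered so that the Seifert matrix becomes block triangular. We
give a short, direct proof. The blocks are sorted by winding number, and each
required linking number vanishes because one of the two curves can be lifted
vertically off the other. The proof uses no induction and no Murasugi sums, and
it counts no crossings. We then recover Cromwell's theorem on the Conway
polynomial and the genus of homogeneous links.
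\end{abstract}

\section{Introduction}

All links and diagrams are oriented. Let $F$ be a connected oriented spanning
surface of a link $L$ with $\mu$ components. For a cycle $a$ in $F$, write $a^+$
and $a^-$ for its push-offs to the positive and negative sides of $F$, as given
by the right-hand rule. The Seifert matrix $M$ represents the bilinear form
$$
\lk(a,b^+)=\lk(a^-,b)
$$
in a basis of $H_1(F)$, and has size $n=2g(F)+\mu-1$. It determines the Conway
polynomial through $\nabla_L(x^{-1}-x)=\det(xM-x^{-1}M^t)$. Thus $\nabla_L(z)$
has degree at most $n$, and its coefficient of $z^n$ is $\det(-M)$.

From now on $F$ is the \emph{projection surface} that Seifert's algorithm
produces from a connected diagram $D$ of $L$. Each Seifert circle is spanned by
a horizontal disc, placed higher than the discs of the circles that enclose it,
and each crossing contributes a half-twisted band. The \emph{Seifert graph} $G$
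has a vertex for each circle and an edge $e$ for each crossing, carrying the
sign $\epsilon(e)$ of that crossing. We assume that $D$ has a crossing, since
otherwise $M$ is empty.

Let $B_1,\dots,B_k$ be the \emph{blocks} of $G$, that is, its maximal connected
subgraphs having no cut vertex. Two blocks share at most one vertex, and every
cycle of $G$ lies in a block \cite[Section 3.1]{Diestel}. Therefore
$$
H_1(F)=H_1(G)=H_1(B_1)\oplus\dots\oplus H_1(B_k).
$$
For an edge $e$, let $w(e)$ be the sum of the winding numbers of all the Seifert
circles around the corresponding crossing point. We shall see that $w$ takes a
single value $w(B)$ on the edges of a block $B$. Our aim is to prove the main
theorem of Manch\'on \cite[Theorem 4]{Manchon} in the following explicit form.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $D$ be any connected diagram. For
each $i$, let ${\cal B}_i$ be any basis of $H_1(B_i)$ and $M_i$ its Seifert
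matrix. Number the blocks so that $w(B_1)\le\dots\le w(B_k)$, breaking ties
arbitrarily. Then the Seifert matrix of the projection surface is
$$
\bordermatrix{
 & {\cal B}_1^+ & {\cal B}_2^+ & \dots & {\cal B}_k^+ \cr
{\cal B}_1 & M_1 & 0 & \dots & 0 \cr
{\cal B}_2 & * & M_2 & \ddots & \vdots \cr
\ \vdots & \vdots & \ddots & \ddots & 0 \cr
{\cal B}_k & * & \dots & * & M_k }.
$$
Moreover, for $i\ne j$ the box in position $(i,j)$ is zero unless
$w(B_i)=w(B_j)+1$.}
\medskip

Reversing the order puts the zeros below the diagonal instead.

The diagram $D$ is \emph{homogeneous} if, for each $i$, the edges of $B_i$ have
a common sign $\epsilon_i$. Manch\'on used the triangular form to reprove the
following result of \cite{Cromwell}, whose alternating case goes back to Crowell
\cite{Crowell} and Murasugi \cite{Murasugi58}.

\medskip
\noindent{\bf Theorem (Cromwell).} {\it Let $D$ be connected and homogeneous,
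and let $r_i$ be the rank of $H_1(B_i)$. Then every $M_i$ is nonsingular, and
$\nabla_L$ has degree $r_1+\dots+r_k$ and leading coefficient
$\prod_i\epsilon_i^{r_i}|\det M_i|$. In particular, $F$ has minimal genus.}
\medskip

The proof of the triangular form in \cite{Manchon} divides the blocks into two
types according to the heights of their discs. It then finds a block with only
one cut vertex and argues by induction, examining the position of this block
relative to the others in three cases, each with subcases. A second route is to
exhibit $F$ as an iterated Murasugi sum and to apply, at each step, the classical
fact that such a sum has a block triangular Seifert matrix. Kindred
\cite[Lemma 6]{Kindred} gives a short proof of this fact. To reach the theorem in
this way one still needs the induction and a decomposing sphere at each step,
including the steps at which several blocks are attached to the same side of a
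circle.

Two recent papers compute the whole Seifert form of $F$, and they are the
closest to this note. Cimasoni, Ferretti, Harper, Kohli and Tahar
\cite[Proposition 2.12]{CFHKT} evaluate it on the boundaries of regions by
checking six local configurations, and obtain a matrix closely related to one of
Murasugi \cite{Murasugi65}. They observe \cite[Remark 2.11]{CFHKT} that an
off-diagonal box can be nonzero only for two Seifert domains lying on prescribed
sides of a common circle. This is the analogue of our Lemma~\ref{lift} for
domains, each of which may contain many blocks. Chrisman, Harper, Kohli and
Tahar \cite[Corollary 4.9]{CHKT} write the form as a sum over the crossings. They
exploit the same position of $F$ as we do, with all the discs below the plane of
the diagram. They also assign levels to the circles, and use the fact that each
cycle of $G$ lies in one complementary region of the circles. Numbering regions
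by winding number is due to Alexander \cite{Alexander}.

What this note adds is that the zeros can be seen for every pair of blocks
directly, without decomposing the surface or computing the form. It is enough to
notice which side of a band faces down where the band meets a circle. Blocks on
the same side of a circle need no separate argument, and the winding number
replaces the induction. The complete proof is in Section~\ref{orderS}.
Section~\ref{boxS}, which is not needed for it, deduces Cromwell's theorem by the
definiteness argument of \cite[Lemma 4]{Kindred}.

\section{The winding order and the Seifert matrix}\label{orderS}

We first put $F$ in a standard position. Take a horizontal plane $P$ above $F$,
and raise the rim of every disc vertically to $P$, carrying the bands along.
Nothing is in the way, because the discs of the enclosing circles lie lower.
Each disc is now a cup below $P$, with a vertical wall, and its rim is a Seifert
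circle in $P$. Each band is horizontal near its ends and twists about its core,
which is an \emph{arc} in $P$.

The arcs are disjoint and meet the circles only at their ends. Left and right
will refer to the orientation of a circle, as seen from above. The two strands
of a smoothed crossing are parallel, so an arc is on the left of the circle at
one end and on the right of the circle at the other. In particular, these two
circles are different.

We identify the vertices and edges of $G$ with the circles and arcs. For a block
$B$, let $X_B\subset F\cap P$ be the union of its circles and arcs. A cycle of
$B$ is represented by a simple closed curve in $X_B$, obtained by joining
consecutive arcs along the circles. Such curves generate $H_1(B)$.

\begin{lemma}\label{side}
A block $B$ lies on one side of each of its circles, and $w$ is constant on its
arcs. If $B$ is on the left and $B'$ is on the right of a common circle, then
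$w(B)=w(B')+1$.
\end{lemma}

\begin{proof}
A circle $C$ of $B$ is not a cut vertex of $B$, so $X_B\setminus C$ is connected
and lies on one side of $C$. The total winding number of the Seifert circles is
constant along each side of $C$, and is greater by one on the left. Hence
adjacent arcs of $B$ have the same value of $w$. Since $B$ is connected, both
assertions about $w$ follow.
\end{proof}

\begin{lemma}\label{lift}
Let $B\ne B'$ be blocks, and let $a\subset X_B$ and $b\subset X_{B'}$ be
oriented simple closed curves. Then $\lk(a,b^+)=0$, unless the blocks share a
circle that has $B$ on its left and $B'$ on its right.
\end{lemma}

\begin{proof}
If $b^+$ never passes directly above $a$, then $a$ can be lifted vertically away
from $b^+$, and $\lk(a,b^+)=0$. This applies when $X_B$ and $X_{B'}$ are
disjoint. Otherwise they meet in exactly one circle $C$, and a small push-off
$b^+$ can pass above $a$ only near $C$.

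The positive side of the wall of $C$ faces left. Indeed, for a counterclockwise
circle it is the inside of the cup, and for a clockwise circle it is the outside.
A band on the left of $C$ overhangs this side of the wall, so near $C$ its
positive side is its underside (Figure~\ref{corner}).

Suppose that $B'$ is on the left of $C$. Slide $b\cap C$ slightly down the wall
before pushing off. Near $C$, the curve $b^+$ then runs under the bands of $B'$
and beside the wall, so it stays below $P$. It therefore never passes above
$a\subset P$, and $\lk(a,b^+)=0$.

Symmetrically, if $B$ is on the right of $C$, its bands overhang the negative
side of the wall. Then $a^-$ stays below $P$ near $C$, and lifting $b$ gives
$\lk(a,b^+)=\lk(a^-,b)=0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{picture}(220,78)
\multiput(0,58)(8,0){25}{\line(1,0){4}}
\put(203,55){$P$}
\put(45,50){\line(1,0){77}}
\put(122,50){\line(0,-1){8}}
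\put(122,42){\circle*{3}}
\put(75,37){$b^+$}
\put(130,58){\circle*{5}}
\put(127,65){$C$}
\put(70,64){band}
\put(117,18){$+$}
\put(135,18){$-$}
\put(135,2){wall}
\linethickness{1.5pt}
\put(45,58){\line(1,0){85}}
\put(130,58){\line(0,-1){58}}
\end{picture}
\caption{A vertical section, looking in the direction of $C$}\label{corner}
\end{figure}

\begin{theorem}\label{main}
Let $D$ be any connected diagram, with blocks numbered so that
$w(B_1)\le\dots\le w(B_k)$. For any bases ${\cal B}_i$ of $H_1(B_i)$, the Seifert
matrix in the basis ${\cal B}_1,\dots,{\cal B}_k$ has the boxes $M_1,\dots,M_k$
on the diagonal and zeros above them. Moreover, for $i\ne j$ the box in position
$(i,j)$ is zero unless $w(B_i)=w(B_j)+1$.
\end{theorem}

\begin{proof}
The diagonal boxes are the $M_i$ by definition. Suppose that $i\ne j$ and that
the box $(i,j)$ is nonzero. By bilinearity and Lemma~\ref{lift}, $B_i$ is on the
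left and $B_j$ is on the right of a common circle. By Lemma~\ref{side},
$w(B_i)=w(B_j)+1$, and hence $i>j$.
\end{proof}

\begin{example}
In a connected closed braid diagram running counterclockwise, the Seifert
circles are concentric. Each block consists of two consecutive circles and the
arcs between them, and $w$ takes the values $1,2,\dots$ from the outside in. The
theorem gives the familiar block bidiagonal Seifert matrix of a closed braid;
compare \cite{Collins}.
\end{example}

\section{The diagonal box of a block}\label{boxS}

For Cromwell's theorem we need only the quadratic form of each $M_i$. The
formula for it is well known (compare \cite{GL} and \cite[Lemma 4]{Kindred}). We
include a proof, by a crossing count of the kind made in \cite{CHKT}.

\begin{lemma}\label{square}
If $B$ is a block and $a=\sum_e a_e e\in H_1(B)$, then
$$
\lk(a,a^+)=-\frac12\sum_{e}\epsilon(e)\,a_e^2 .
$$
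\end{lemma}

\begin{proof}
View each crossing with both smoothed strands pointing north, and orient its arc
$e$ from west to east. Represent $a$ by an integral $1$-cycle of the plane graph
$X_B$. Let $p_e$ and $q_e$ be its coefficients on the western circle just before
and just after the initial point of $e$, so that $a_e=p_e-q_e$. We count, with
signs and multiplicities, the passages of $a^+$ over $a$.

Each circle is pushed off to its left and below $P$, and contributes nothing.
The push-off of $e$ starts on the far side of the western circle and crosses
over that circle to the top of the band. It then turns halfway around $e$ and
ends underneath the band. At its middle the band is vertical, its upper edge is
the overstrand, and its positive side faces the left of that strand. So $e^+$
goes around the north of $e$ if $\epsilon(e)=1$, and around the south if
$\epsilon(e)=-1$.

Shift the part of $e^+$ above $P$ slightly to that side. It now passes over $X_B$
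just once, eastwards over the western circle, which is a positive crossing. Its
contribution is $a_eq_e$ if $\epsilon(e)=1$ and $a_ep_e$ if $\epsilon(e)=-1$. In
both cases this equals
$$
\tfrac12\,(p_e^2-q_e^2)-\tfrac12\,\epsilon(e)\,a_e^2 .
$$
By Lemma~\ref{side}, if one arc of $B$ starts on a circle, then so does every arc
of $B$ that meets this circle. Hence the terms $p_e^2-q_e^2$ telescope to zero
around each such circle.
\end{proof}

\begin{proof}[Proof of Cromwell's theorem]
Put $A_i=-\epsilon_iM_i$. By Lemma~\ref{square}, the quadratic form of $A_i$ is
$\frac12\sum_e a_e^2$ on $H_1(B_i)$, and therefore also on
$H_1(B_i;\mathbb R)$. For $0\le t\le1$, the matrix $(1-t)A_i+tI$ thus has a
positive definite quadratic form and is nonsingular. By continuity
$\det A_i>0$, an empty determinant being $1$. Theorem~\ref{main} now gives
$$
\det(-M)=\prod_{i=1}^k\epsilon_i^{r_i}\det A_i
        =\prod_{i=1}^k\epsilon_i^{r_i}\,|\det M_i|\ne0 .
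$$
So $\nabla_L$ has degree $n=r_1+\dots+r_k$ and the stated leading coefficient.
Finally, every connected oriented spanning surface $F'$ of $L$ satisfies
$$
2g(F')+\mu-1\ \ge\ \deg\nabla_L\ =\ 2g(F)+\mu-1 ,
$$
so $F$ has minimal genus.
\end{proof}

\end{document}
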